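\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{On the classification of SL-invariant entanglement monotones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pure-state entanglement monotones that are functions of the polynomial invariants of stochastic local operations and classical communication (SLOCC), for any number of parties and any local dimensions. They are exactly the functions that, for each SLOCC normal form, are concave and nondecreasing in one universal monotone. In particular, if $E$ is any of L\'evay's $N$-qubit monotones, such as the three-tangle, then $1-\sqrt{1-E}$ is a monotone, and it is the strongest function of $E$ with this property. A homogeneous invariant is a monotone precisely when its degree is at most $2d/(d-1)$, where $d$ is the largest local dimension. This degree bound, and a sharp bound on the probability of increasing an invariant, remain valid for separable operations.
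\end{abstract}
\maketitle

\section{Introduction}

Entanglement can be consumed or concentrated by local operations and classical communication (LOCC), but it cannot be created. The quantitative form of this principle is provided by entanglement monotones, the functions that do not increase on average under LOCC. For bipartite pure states all of them are known: they are the concave symmetric functions of the Schmidt coefficients \cite{Vidal}. For more parties, many of the monotones in use come from polynomials invariant under determinant-one local operations. Examples are the concurrence \cite{Wootters}, the three-tangle \cite{CKW,Dur} and the $N$-tangle \cite{Wong}.

Building on work of Emary \cite{Emary}, L\'evay \cite{Levay} unified these examples and several four and five-qubit invariants \cite{LT4,LT5} in one class of monotones $E_n$, defined by the Pl\"ucker coordinates of a bipartition. He left their physical meaning as an open problem. All polynomial invariants can now be constructed systematically \cite{GW13}, so the remaining question is which functions of them are monotones.

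The general answers known to us concern homogeneous functions. Verstraete, Dehaene and De Moor \cite{VDD} proved that invariants of degree two in the amplitudes are monotones in all dimensions. These are also monotone under separable operations \cite{GG}. Eltschka, Bastin, Osterloh and Siewert \cite{EBOS} showed that for qubits a homogeneous invariant is a monotone if and only if its degree is at most four. The $E_n$ have degree four, so no higher power of them is a monotone. Further multipartite monotones have been found outside the invariant setting \cite{OB,SSK,Gadde}.

The aim of this paper is to answer the question in full, without assuming homogeneity or continuity and without restricting to qubits. We construct a monotone $\Lambda$ and show that every invariant monotone arises from it by concave reparametrization (Theorems~\ref{th:lambda} and~\ref{th:class}). It follows that the $E_n$ are not optimal after all: $1-\sqrt{1-E_n}$ is a strictly stronger monotone, and it cannot be improved as a function of $E_n$. This quantity is the largest probability with which a state with the given value of $E_n$ can be converted into one with $E_n=1$. We also find the sharp degree bound $2d/(d-1)$ in all dimensions, and we extend both the degree bound and the probability bound to separable operations (Theorem~\ref{th:sep}).

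\section{Invariants and the normal form}

We begin by putting the normal form of Ref.~\cite{VDD} into the shape we need. Let
\[
{\cal H}={\bf C}^{d_1}\otimes\dots\otimes{\bf C}^{d_N},\qquad G=\prod_i SL(d_i,{\bf C}),
\]
and label the parties so that $d\equiv d_1=\max_i d_i\geq2$.

A local measurement is a finite set of square matrices $A_k$ acting on one party, with $\sum_kA_k^\dagger A_k=1$. It takes a unit vector $\Psi$ to $\Psi_k=A_k\Psi/\sqrt{p_k}$ with probability $p_k=\|A_k\Psi\|^2$. Outcomes with $p_k=0$ are omitted. A real function $F$ on unit vectors is an \emph{entanglement monotone} if
\begin{equation}\label{mono}
\sum_kp_kF(\Psi_k)\leq F(\Psi)
\end{equation}
for all states and all local measurements. By iteration, Eq.~(\ref{mono}) then holds for LOCC protocols.

We call $F$ \emph{SL-invariant} if it ignores the global phase and depends on $\Psi$ only through the values of the $G$-invariant polynomials. A \emph{homogeneous invariant of degree} $\eta>0$ is a continuous function $\mu\geq0$ on ${\cal H}$, not identically zero, with $\mu(g\Psi)=\mu(\Psi)$ for $g\in G$ and $\mu(c\Psi)=|c|^\eta\mu(\Psi)$ for $c\in{\bf C}$. Two vectors have the same polynomial invariants exactly when their orbit closures meet \cite{Mumford}, so every such $\mu$ is SL-invariant. We call $\mu$ \emph{normalized} if its maximum on unit vectors is $1$.

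For any vector define
\begin{equation}
T(\Psi)=\inf_{g\in G}\|g\Psi\|^2 .
\end{equation}
Let $\rho_i$ be the $i$th reduced density matrix. Applying $g=\det(\rho_i+\epsilon)^{1/2d_i}(\rho_i+\epsilon)^{-1/2}$ and letting $\epsilon\to0$ gives
\begin{equation}\label{Tdet}
T(\Psi)\leq d_i(\det\rho_i)^{1/d_i}.
\end{equation}
For a product operator $A=A_1\otimes\dots\otimes A_N$ we have
\begin{equation}\label{Ttrans}
T(A\Psi)=\delta(A)\,T(\Psi),\qquad\delta(A)\equiv\prod_i|\det A_i|^{2/d_i}.
\end{equation}
Indeed, an invertible $A$ is an element of $G$ times a scalar of modulus $\delta(A)^{1/2}$. If $A$ is singular, the left side vanishes by Eq.~(\ref{Tdet}).

A unit vector $\chi$ is \emph{critical} if all its $\rho_i$ are maximally mixed. This is equivalent to $T(\chi)=1$. One direction follows from Eq.~(\ref{Tdet}). For the other, write $g^\dagger g=e^H$ with $H$ a sum of traceless one-party terms. Then $\|g\chi\|^2\geq e^{\langle\chi|H|\chi\rangle}=1$.

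The orbit closure of $\Psi$ contains a vector of least norm. It is zero if $T(\Psi)=0$, and otherwise it equals $\sqrt{T(\Psi)}\,\chi$ with $\chi$ critical. This is the normal form. By the Kempf--Ness theorem \cite{KN,GW11}, the normal form is determined by the polynomial invariants up to local unitaries. In particular $T$ is SL-invariant. If there is no critical state, all invariants are constant, and we exclude this case.

For a critical $\chi$, let the \emph{family} ${\cal F}_\chi$ consist of the unit vectors $\Psi$ which, after a change of phase, have the same polynomial invariants as $\sqrt{T(\Psi)}\,\chi$. Every state lies in some family. The states with $T=0$ lie in all of them, and distinct families have no other states in common. The argument for Eq.~(\ref{Ttrans}) shows that the outcomes of a local measurement never leave ${\cal F}_\chi$. On this family a homogeneous invariant is
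\begin{equation}\label{radial}
\mu(\Psi)=\mu(\chi)\,T(\Psi)^{\eta/2}.
\end{equation}

\section{SL-invariant entanglement monotones}

To see what to expect, consider the three-qubit states
\begin{equation}\label{ghzx}
\sqrt{1-x/2}\,|000\rangle+\sqrt{x/2}\,|111\rangle,\qquad0\leq x\leq1,
\end{equation}
with three-tangle $\tau=x(2-x)$. By a diagonal measurement, the first party can replace $x$ with any random value that has mean $x$. Hence a function of $\tau$ can be a monotone only if it is concave in $x=1-\sqrt{1-\tau}$. We will show that for nondecreasing functions this test is also sufficient, and that it has an analogue in every system.

For $0\leq x\leq1$ define the $d\times d$ matrix
\begin{equation}
W_x=\diag\bigl(d-(d-1)x,\;x,\dots,x\bigr)
\end{equation}
and the function
\begin{equation}
\gamma(x)=(\det W_x)^{1/d}=\bigl[x^{d-1}\bigl(d-(d-1)x\bigr)\bigr]^{1/d}.
\end{equation}
This is a concave increasing bijection of $[0,1]$, with $\gamma'>0$ on $(0,1)$. Let $\phi$ be its inverse, which is convex and increasing. The monotone we propose is
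\begin{equation}
\Lambda(\Psi)=\phi\bigl(T(\Psi)\bigr).
\end{equation}
For qubits it is $\Lambda=1-\sqrt{1-T^2}$.

The role of the states (\ref{ghzx}) is taken by $\chi_x=W_x^{1/2}\chi$, where $\chi$ is critical and $W_x$ acts on the first party. These are unit vectors in ${\cal F}_\chi$ with $T(\chi_x)=\gamma(x)$, that is, $\Lambda(\chi_x)=x$. Consequently every SL-invariant $F$ satisfies
\begin{equation}\label{profile}
F(\Psi)=f_\chi\bigl(\Lambda(\Psi)\bigr)\ \text{ on }{\cal F}_\chi,\qquad f_\chi(x)\equiv F(\chi_x).
\end{equation}

The main step is a matrix inequality. Put $\Phi(p,u)=p\,\phi(u/p)$ for $0\leq u\leq p$, with $\Phi(0,0)=0$. For a Hermitian matrix of any size, let $\langle X\rangle$ denote the mean of its eigenvalues.

\begin{lemma}\label{lem}
For $m\leq d$ and $0\leq c\leq1$, the function
\[
h(X)=\Phi\bigl(\langle X\rangle,\;c\,(\det X)^{1/m}\bigr)
\]
is concave on positive semidefinite $m\times m$ matrices.
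\end{lemma}

\begin{proof}
By continuity we may take $0<c<1$ and $X$ positive definite. Put $p=\langle X\rangle$, $x=h(X)$ and $b=dp-(d-1)x$, and let $M$ be the $d\times d$ matrix $\diag(b,x,\dots,x)$. Then $0<x<p<b<dp$, and $x$ depends smoothly on $X$. The definition of $\Phi$ says that
\begin{equation}\label{model}
\langle M\rangle=\langle X\rangle,\qquad\langle\ln M\rangle=\langle\ln X\rangle+\ln c .
\end{equation}

We first show that the largest eigenvalue $\lambda$ of $X$ is at most $b$. In the mean $\langle\cdot\rangle$ it has weight at least $1/m\geq1/d$. Split off the weight $1/d$ and apply the concavity of the logarithm to the rest. This gives
\[
\langle\ln X\rangle\leq J(\lambda),\quad J(y)\equiv\frac{\ln y}{d}+\frac{d-1}{d}\ln\frac{dp-y}{d-1}.
\]
The function $J$ is strictly decreasing on $[p,dp)$, an interval containing both $\lambda$ and $b$. Since $J(b)=\langle\ln M\rangle\leq\langle\ln X\rangle$, we get $\lambda\leq b$.

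Next we show that
\begin{equation}\label{purity}
\langle X^2\rangle\leq\langle M^2\rangle .
\end{equation}
Let $q$ be the quadratic polynomial that agrees with the logarithm at $b$, and agrees with it to first order at $x$. Its leading coefficient is negative, because $\ln''<0$. The interpolation remainder is
\[
\ln y-q(y)=\frac{(y-x)^2(y-b)}{3\xi^3}
\]
for some $\xi>0$. Thus $\ln y\leq q(y)$ on $(0,b]$, which contains the spectrum of $X$, and
\[
\langle q(M)\rangle=\langle\ln M\rangle\leq\langle\ln X\rangle\leq\langle q(X)\rangle .
\]
The constant and linear terms at the two ends are equal by Eq.~(\ref{model}). This proves Eq.~(\ref{purity}).

Finally, move along a line $X+sH$ and denote derivatives at $s=0$ by dots. Put $K=X^{-1/2}HX^{-1/2}$ and $K_0=M^{-1}\dot M$. Differentiating Eq.~(\ref{model}) once gives
\begin{equation}\label{first}
\langle MK_0\rangle=\langle XK\rangle,\qquad\langle K_0\rangle=\langle K\rangle .
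\end{equation}
Differentiating twice gives $\ddot b=-(d-1)\ddot x$ and
\begin{equation}\label{second}
\frac{d-1}{d}\Bigl(\frac1x-\frac1b\Bigr)\ddot x=\langle K_0^2\rangle-\langle K^2\rangle .
\end{equation}
Since $b\neq x$, we can write $K_0=\alpha+\beta M$ with real $\alpha,\beta$. Equations (\ref{model}) and (\ref{purity}) give $\langle(\alpha+\beta X)^2\rangle\leq\langle K_0^2\rangle$. By Eq.~(\ref{first}) and the Cauchy--Schwarz inequality,
\[
\langle K_0^2\rangle=\langle(\alpha+\beta X)K\rangle\leq\langle K_0^2\rangle^{1/2}\langle K^2\rangle^{1/2}.
\]
Hence $\langle K_0^2\rangle\leq\langle K^2\rangle$, and Eq.~(\ref{second}) yields $\ddot x\leq0$.
\end{proof}

For $m=d$, the leading order of the lemma as $c\to0$ is the concavity of $(\det X/\Tr X)^{1/(d-1)}$, a classical consequence of the Marcus--Lopes inequalities \cite{ML}.

\begin{theorem}\label{th:lambda}
(i) $\Lambda$ is an entanglement monotone.

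(ii) Let $\chi$ be critical, let $x,x_k\in[0,1]$, and let $(p_k)$ be a probability vector with $\sum_kp_kx_k\leq x$. Then one local measurement on $\chi_x$ produces states with $\Lambda=x_k$ with probabilities $p_k$.
\end{theorem}

\begin{proof}
(i) If $T(\Psi)=0$, all outcomes have $T=0$. Otherwise let the measuring party have dimension $m$ and reduced density matrix $\rho$. By Eq.~(\ref{Tdet}),
\[
c=\frac{T(\Psi)}{m(\det\rho)^{1/m}}
\]
lies in $(0,1]$. Put $X_k=m\,\rho^{1/2}A_k^\dagger A_k\,\rho^{1/2}$. Then $\langle X_k\rangle=p_k$, and Eq.~(\ref{Ttrans}) gives $c(\det X_k)^{1/m}=p_kT(\Psi_k)$. Therefore $h(X_k)=p_k\Lambda(\Psi_k)$, and in the same way $h(m\rho)=\Lambda(\Psi)$. The function $h$ is concave and homogeneous of degree one, hence superadditive. As $\sum_kX_k=m\rho$, Eq.~(\ref{mono}) follows.

(ii) We adapt the bipartite protocols of Refs.~\cite{Nielsen,JP}. The case $x=0$ is trivial. Let $x'=\sum_kp_kx_k$ and let $S$ be the cyclic shift on ${\bf C}^d$. The matrix $W_x$ is affine in $x$, so it is a convex combination of $W_{x'}$ and $W_1=1$. Moreover $1=d^{-1}\sum_jS^jW_{x'}S^{-j}$ and $W_{x'}=\sum_kp_kW_{x_k}$. Hence there are probabilities $w_j$ with
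\[
W_x=\sum_{j,k}w_jp_k\,S^jW_{x_k}S^{-j}.
\]
The matrices
\[
A_{jk}=\sqrt{w_jp_k}\;S^jW_{x_k}^{1/2}S^{-j}\,W_x^{-1/2}
\]
therefore form a measurement. The outcome $(j,k)$ has probability $w_jp_k$, and by Eq.~(\ref{Ttrans}) it has $T=\gamma(x_k)$.
\end{proof}

Thus the single inequality for $\Lambda$ is the only constraint on LOCC that can be stated in terms of the invariants. This gives the classification.

\begin{theorem}\label{th:class}
An SL-invariant function $F$ is an entanglement monotone if and only if $f_\chi(x)=F(\chi_x)$ is concave and nondecreasing on $[0,1]$ for every critical state $\chi$.
\end{theorem}

\begin{proof}
Let $F$ be a monotone. By Theorem~\ref{th:lambda}(ii) and Eq.~(\ref{profile}),
\[
\sum_kp_kf_\chi(x_k)\leq f_\chi(x)\quad\text{whenever}\quad\sum_kp_kx_k\leq x .
\]
This says that $f_\chi$ is concave and nondecreasing.

Conversely, let $f_\chi$ have these properties and let $\Psi\in{\cal F}_\chi$. All outcomes $\Psi_k$ lie in ${\cal F}_\chi$, so Theorem~\ref{th:lambda}(i) gives
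\[
\sum_kp_kF(\Psi_k)\leq f_\chi\Bigl(\sum_kp_k\Lambda(\Psi_k)\Bigr)\leq F(\Psi).\qedhere
\]
\end{proof}

The functions $f_\chi$ of distinct families can be chosen independently, apart from their common value at $x=0$. Two special cases are the most useful in practice.

\begin{corollary}\label{cor:deg}
A homogeneous invariant of degree $\eta$ is an entanglement monotone if and only if
\begin{equation}\label{degree}
\eta\leq\frac{2d}{d-1}.
\end{equation}
\end{corollary}

\begin{proof}
By Eq.~(\ref{radial}), $f_\chi=\mu(\chi)\gamma^{\eta/2}$, and $\mu(\chi)>0$ for some $\chi$. If Eq.~(\ref{degree}) fails, then $\gamma(x)^{\eta/2}=o(x)$ as $x\to0$, which contradicts concavity. At the limiting degree, with $b=d-(d-1)x$, we have $\gamma^{d/(d-1)}=x\,b^{1/(d-1)}$. Its second derivative is $-d(2-x)\,b^{(3-2d)/(d-1)}<0$. Smaller positive powers are then concave as well.
\end{proof}

For $d=2$ this is the theorem of Ref.~\cite{EBOS}.

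\begin{corollary}\label{cor:one}
Let $\mu$ be a normalized homogeneous invariant of degree two. Then $\phi(\mu)$ is an entanglement monotone. A function of $\mu$ is a monotone if and only if it is a concave nondecreasing function of $\phi(\mu)\in[0,1]$.
\end{corollary}

\begin{proof}
On ${\cal F}_\chi$ we have $\phi(\mu(\chi_x))=\phi(c\gamma(x))$ with $c=\mu(\chi)\leq1$. This is nondecreasing in $x$. It equals $h(W_x)$ for $m=d$, so it is concave by Lemma~\ref{lem}. Theorem~\ref{th:class} now applies to $\phi(\mu)$ and to its concave nondecreasing functions.

For the converse, Eq.~(\ref{radial}) and the normalization show that $\mu(\chi)=1$ for some critical $\chi$. On that family $\phi(\mu)=\Lambda$, and we use Theorem~\ref{th:class} again.
\end{proof}

\section{Separable operations}

A separable operation has finitely many product Kraus operators $A_k=\bigotimes_iA_{k,i}$ with $\sum_kA_k^\dagger A_k=1$. These operations form a strictly larger class than LOCC \cite{Bennett}. They need not decompose into one-party steps, so the preceding arguments do not apply to them directly.

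\begin{theorem}\label{th:sep}
Let a separable operation take $\Psi$ to $\Psi_k$ with probabilities $p_k$.

(i) Every homogeneous invariant of degree $\eta\leq2d/(d-1)$ satisfies Eq.~(\ref{mono}).

(ii) Let $\mu$ be $T$ or a normalized homogeneous invariant of degree two. Let ${\cal S}$ be a set of outcomes with total probability $P>0$, and put $\bar\mu=P^{-1}\sum_{k\in{\cal S}}p_k\mu(\Psi_k)$. Then
\begin{equation}\label{sepbound}
P\,\phi(\bar\mu)\leq\phi\bigl(\mu(\Psi)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Write $B_k=A_k^\dagger A_k=\bigotimes_iB_{k,i}$ and $\delta_k=\delta(A_k)$. As in Eq.~(\ref{Ttrans}), an invariant of degree $\eta$ transforms as
\[
\mu(\Psi_k)=(\delta_k/p_k)^{\eta/2}\mu(\Psi).
\]

(i) Put $\beta=1/(d-1)$. By Jensen's inequality it suffices to treat $\eta/2=1+\beta$, that is, to prove $\sum_k\delta_k^{1+\beta}p_k^{-\beta}\leq1$. On $m\times m$ matrices with $m\leq d$ define the linear unital map
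\[
R(B)=(1+\beta)\frac{\Tr B}{m}\,1-\beta B .
\]
For qubits this is the spin flip. If $B\geq0$ has eigenvalues $\lambda_r$, the $j$th eigenvalue of $R(B)$ is a weighted mean of the $\lambda_r$. The weights are $(1+\beta)/m$ for $r\neq j$ and $(1+\beta)/m-\beta$ for $r=j$. They are nonnegative because $(1+\beta)/\beta=d\geq m$. Hence $R(B)\geq0$, and for invertible $B$ the weighted arithmetic--geometric mean inequality gives
\[
(\det B)^{(1+\beta)/m}B^{-\beta}\leq R(B).
\]
For $\delta_k>0$, take the tensor product of these inequalities and use the convexity of $y^{-\beta}$:
\begin{align*}
\delta_k^{1+\beta}p_k^{-\beta}&\leq\delta_k^{1+\beta}\langle\Psi|B_k^{-\beta}|\Psi\rangle\\
&\leq\langle\Psi|\textstyle\bigotimes_iR(B_{k,i})|\Psi\rangle .
\end{align*}
The last expression is nonnegative for every $k$. It is linear in $B_k$ and $\sum_kB_k=1$, so its sum over $k$ is $1$.

(ii) We may assume $\bar\mu>0$. Put $Q=\sum_{k\in{\cal S}}\delta_k$, so that $P\bar\mu=Q\mu(\Psi)$. Let ${\cal P}$ be the set of tensor products of positive definite one-party matrices of determinant one. The weighted geometric mean \cite{KA}
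\[
B\,\#_\theta\,B'=B^{1/2}\bigl(B^{-1/2}B'B^{-1/2}\bigr)^\theta B^{1/2},\quad0\leq\theta\leq1,
\]
acts factor by factor, so it preserves ${\cal P}$. It is at most $(1-\theta)B+\theta B'$, because $y^\theta\leq1-\theta+\theta y$. For $\delta_k>0$ we have $B_k/\delta_k\in{\cal P}$. Merging these operators two at a time, we obtain $\bar B\in{\cal P}$ with
\[
Q\bar B\leq\sum_{k\in{\cal S}}B_k\leq1 .
\]

We can therefore write $Q\bar B=\bigotimes_iC_i$ with $0<C_i\leq1$. Let each party in turn perform the measurement $\{C_i^{1/2},(1-C_i)^{1/2}\}$. The branch in which all parties obtain the first outcome has probability $\bar p=Q\langle\Psi|\bar B|\Psi\rangle\leq P$. Its unnormalized state has $\mu$ equal to $Q\mu(\Psi)=P\bar\mu$. Since $\phi(\mu)$ is a nonnegative LOCC monotone,
\[
\Phi(\bar p,P\bar\mu)\leq\phi\bigl(\mu(\Psi)\bigr).
\]
Finally, $\Phi(p,u)$ is nonincreasing in $p$, because $\phi$ is convex and $\phi(0)=0$. Replacing $\bar p$ by $P$ gives Eq.~(\ref{sepbound}).
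\end{proof}

In particular, the probability of raising $\mu$ from a value $t>0$ to at least $t'\geq t$ obeys
\begin{equation}\label{prob}
P\leq\phi(t)/\phi(t')
\end{equation}
under all separable operations. The bound is attained by LOCC for every such $t$ and $t'$. To see this, choose $\chi$ with $\mu(\chi)=1$ and apply Theorem~\ref{th:lambda}(ii) with $x=\phi(t)$ and the two outcome values $\phi(t')$ and $0$.

\section{Examples}

\subsection{Two and three qubits}

For two qubits $T$ is the concurrence and $\Lambda$ is twice the smaller eigenvalue of $\rho_1$. Theorem~\ref{th:class} reduces to Vidal's characterization \cite{Vidal}.

For three qubits every critical state is locally unitarily equivalent to the GHZ state \cite{VDD,GW11}. Hence $T^2=\tau$ and
\begin{equation}
\Lambda=1-\sqrt{1-\tau}.
\end{equation}
The SL-invariant monotones of three qubits are exactly the concave nondecreasing functions of this quantity. The monotonicity of $\tau=\Lambda(2-\Lambda)$ \cite{Dur} is one consequence.

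The probability of distilling a GHZ state is at most $1-\sqrt{1-\tau}$, with equality for the states (\ref{ghzx}). At $\tau=3/4$ the bound is $1/2$, whereas the three-tangle itself gives $3/4$. At $\tau=1-\epsilon$ the failure probability is at least $\sqrt\epsilon$, rather than $\epsilon$. State-dependent protocols and bounds were studied in Refs.~\cite{Acin,Cui}; ours is the best bound that uses $\tau$ alone.

By Eq.~(\ref{Tdet}) it is also at least as strong as the bipartite bounds $2\lambda_{\min}(\rho_i)$. The identity $4\det\rho_1=\tau+C_{12}^2+C_{13}^2$ \cite{CKW} and its permutations show that it is strictly stronger than all three of them whenever two of the pairwise concurrences $C_{ij}$ are nonzero.

\subsection{The $N$-qubit monotones of L\'evay}

Choose $1\leq n\leq N/2$ of the qubits, put $l=2^n$, and arrange the amplitudes in a $2^{N-n}\times l$ matrix $Z$. Let $\varepsilon_k$ be the $k$-fold tensor power of the $2\times2$ antisymmetric unit matrix. In determinant form, the monotones of Ref.~\cite{Levay} are
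\begin{equation}
E_n=l^2\bigl|\det(Z^t\varepsilon_{N-n}Z)\bigr|^{2/l}.
\end{equation}

The group $G$ acts on $Y=Z^t\varepsilon_{N-n}Z\varepsilon_n$ by conjugation, so the eigenvalues $z_j$ of $Y$ are invariants. Such spectra were used for SLOCC classification in Ref.~\cite{Li}. Put $\Sigma_n=\sum_j|z_j|$. Since the $\varepsilon_k$ are unitary,
\[
\sqrt{E_n}\leq\Sigma_n\leq\|Y\|_1\leq\Tr Z^\dagger Z=1 .
\]
Equality holds throughout when the columns of $\sqrt l\,Z$ are the basis vectors labelled by $l/2$ distinct pairs of complementary bit strings. Thus $\sqrt{E_n}$ and $\Sigma_n$ are normalized invariants of degree two. By Corollary~\ref{cor:one} and Eq.~(\ref{radial}), all three terms of
\begin{equation}\label{chain}
1-\sqrt{1-E_n}\;\leq\;1-\sqrt{1-\Sigma_n^2}\;\leq\;\Lambda
\end{equation}
are entanglement monotones.

Moreover, $f(E_n)$ is a monotone if and only if $f(x(2-x))$ is concave and nondecreasing on $[0,1]$. The probability of raising $E_n$ from $E>0$ to at least $E'\geq E$ satisfies the sharp bound
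\begin{equation}
P\leq\frac{1-\sqrt{1-E}}{1-\sqrt{1-E'}},
\end{equation}
even for separable operations. For $E<E'$ this is strictly smaller than the bound $E/E'$ implied by Refs.~\cite{Levay,EBOS}. Setting $E'=1$ gives the interpretation stated in the Introduction. By Theorem~\ref{th:sep}(i), the $E_n$ themselves, including the three-tangle and the $N$-tangle, are monotone on average under separable operations.

\subsection{Four qubits}

Every critical state of four qubits is locally unitarily equivalent to $\sum_{j=1}^4c_j|\beta_j\rangle|\beta_j\rangle$, where the $\beta_j$ are the real Bell vectors \cite{VDDV,GW10}. These vectors are eigenvectors of $\varepsilon_2$ with eigenvalues $\pm1$. For $n=2$ this gives $z_j=c_j^2$ and $\Sigma_2=1$. Equation~(\ref{radial}) then shows that $T=\Sigma_2$ for all states. The universal monotone therefore has the closed form
\begin{equation}
\Lambda=1-\Bigl[1-\bigl(|z_1|+|z_2|+|z_3|+|z_4|\bigr)^2\Bigr]^{1/2}.
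\end{equation}
In the same variables, $E_1=|\sum_jz_j|^2$ and $E_2=16\,|\prod_jz_j|^{1/2}$.

\subsection{Higher local dimensions}

For three qutrits the limiting degree is $3$. If ${\cal I}$ is an invariant polynomial of degree $k$, then $|{\cal I}|^\alpha$ with $\alpha>0$ is a monotone exactly when $\alpha\leq3/k$. The same holds for $2\times2\times3$ systems. For $d\times d$ systems, $T=d(\det\rho_1)^{1/d}$ is the $G$-concurrence \cite{Gour}. Its largest admissible power is $d/(d-1)$, and its optimal reparametrization is $\phi(T)$.

The dependence on dimension also affects the quantities $D_n=l^2(\det\rho)^{2/l}$ of Ref.~\cite{Emary}, where $\rho$ is the state of the $n$ chosen qubits. Contrary to what is stated there, they are not monotones when $n\geq2$ and $N>2n$. Let $\Omega$ be maximally entangled between the chosen qubits and $n$ others. Use one more qubit as a flag, leave any remaining qubits in $|0\rangle$, and consider
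\[
\sqrt p\,|0\rangle|\Omega\rangle+\sqrt{1-p}\,|1\rangle|0\dots0\rangle .
\]
Here $D_n=[p^{l-1}(l-(l-1)p)]^{2/l}$, which is $o(p)$ as $p\to0$. Measuring the flag raises the average of $D_n$ to $p$. Lemma~\ref{lem} with $m=d=l$ and Vidal's characterization show that $\phi(\sqrt{D_n})$, with $\phi$ taken in dimension $l$, is a valid replacement. The $E_n$ are not affected by this example.

\subsection{Mixed states}

Let $\hat\mu$ be the convex roof of a normalized invariant of degree two. It is convex, $G$-invariant and homogeneous of degree one in the density matrix \cite{GG}, and it is bounded by the trace. Equations (\ref{Tdet}) and (\ref{Ttrans}) therefore hold for $\hat\mu$, with the same derivation. The proof of Theorem~\ref{th:lambda}(i) uses nothing else about $T$, so $\phi(\hat\mu)$ does not increase on average under local measurements. It is also convex, because $\phi$ is convex and increasing. Hence it is a mixed-state entanglement monotone.

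For even $N$, the convex roof of $\sqrt{E_1}$ is $C=\max(0,\lambda_1-\sum_{j>1}\lambda_j)$, where $\lambda_1\geq\lambda_2\geq\dots$ are the square roots of the eigenvalues of $\rho\,\varepsilon_N\bar\rho\,\varepsilon_N$ \cite{Uhlmann}. So $1-\sqrt{1-C^2}$ is a closed-form monotone for any even number of qubits. For $N=2$ it is twice the geometric measure of entanglement \cite{WG}.

\section{Conclusions}

We have determined all SL-invariant entanglement monotones of pure states. On each family they are the concave nondecreasing functions of $\Lambda$, and the form of $\Lambda$ depends on the system only through the norm of the normal form and the largest local dimension. This gives the optimal form $1-\sqrt{1-E_n}$ of L\'evay's monotones together with an operational meaning for it. It also extends the qubit degree bound of Ref.~\cite{EBOS} to all dimensions and to separable operations.

The classification concerns what can be deduced from the invariants. Whether one particular state can be converted into another depends on further local unitary data, as in Refs.~\cite{GW11,SSK}. We have also left one question open. Theorem~\ref{th:sep} shows that separable operations obey the same degree bound and the same probability bound as LOCC, but we have not proved that $\Lambda$ itself is nonincreasing on average under them. If it is, the two classes of operations have exactly the same SL-invariant monotones.

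\end{document}
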